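\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\pP}{{\mathbb P}}
\newcommand{\CK}{C_0(K)}
\newcommand{\FF}{{\cal F}}
\newcommand{\MM}{{\cal M}}
\newcommand{\PP}{{\cal P}}
\newcommand{\PPPP}{{\mathfrak P}}
\newcommand{\dd}{{\textup d}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of mixing for stochastic CGL equations without linear dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}
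\maketitle

{\small\textbf{Abstract.}
Kuksin and Nersesyan proved that in every dimension the equation
$$
\dot u-\nu\Delta u+(i+a)|u|^2u=\eta(t,x),\qquad \nu>0,\ a\ge0,
$$
with a white in time force acting on sufficiently many modes, generates a mixing Markov process in the space of continuous functions. We give a short self-contained proof. Two copies of the equation are tied together by a symmetric finite-dimensional feedback, and the pair obeys an $L^p$-estimate whose constants do not depend on the strength of the feedback. Well-posedness and mixing both follow from this estimate. The proof also covers conservative nonlinearities of any polynomial growth, a case which Kuksin and Nersesyan left open.}

\tableofcontents

\section{Introduction}

This note concerns the randomly forced complex Ginzburg--Landau (CGL) equation
\begin{equation}\label{cgl}
\dot u-\nu\Delta u+(i+a)|u|^2u=\eta(t,x),\qquad x\in K=[0,\pi]^n,\quad u|_{\p K}=0,
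\end{equation}
with $\nu>0$, $a\ge0$ and no restriction on $n$. The force is
\begin{equation}\label{force}
\eta=\frac{\p\zeta}{\p t},\qquad \zeta(t,x)=\sum_{s\in\N^n}b_s\beta_s(t)\vp_s(x),\qquad B_*:=\sum_s|b_s|<\infty .
\end{equation}
Here $b_s\in\R$, and $\vp_s=(2/\pi)^{n/2}\prod_j\sin s_jx_j$, so that $-\Delta\vp_s=|s|^2\vp_s$. The real and imaginary parts $\beta_s^\pm$ of the processes $\beta_s$ are independent standard Brownian motions on a filtered space $(\Omega,\FF,\{\FF_t\},\pP)$ satisfying the usual conditions.

We use little about the cubic term, so we work with the equation
\begin{equation}\label{eq}
\dot u-\nu\Delta u+F(u)=\eta(t,x),\qquad u|_{\p K}=0,
\end{equation}
where $F:\C\to\C$ vanishes at zero and, for some $L>0$ and $k\ge0$,
\begin{equation}\label{F}
F(u)\cdot u\ge-L,\qquad |F(u)-F(v)|\le L(1+|u|+|v|)^k|u-v|.
\end{equation}
The dot is the real scalar product. Equation \eqref{cgl} corresponds to $k=2$, $L=1+a$. Let $\CK$ be the space of continuous complex functions on $K$ which are zero on $\p K$. For \eqref{cgl}, the next two theorems are the main results of Kuksin and Nersesyan \cite{KN}.
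\smallskip

\noindent{\bf Theorem A.} {\it For every $u_0\in\CK$, equation \eqref{eq} has a unique strong solution with $u(0)=u_0$ and with trajectories in $C([0,\infty),\CK)\cap L^2_{loc}([0,\infty),H^1)$. These solutions form a Feller Markov process in $\CK$.}
\smallskip

\noindent{\bf Theorem B.} {\it There is $N=N(n,\nu,B_*,L,k)$ with the following property. If $b_s\ne0$ for $|s|\le N$, then this process has exactly one stationary measure $\mu$, and for any initial distribution the law of $u(t)$ in $\CK$ converges weakly to $\mu$ as $t\to\infty$.}
\smallskip

As in \cite{KN}, the convergence extends to observables growing like $e^{c|u|_\infty^2}$ (Corollary~\ref{C}), and the cube may be replaced by a smooth bounded domain (Section~\ref{S:5}).

The proof in \cite{KN} starts from the theory of smooth solutions in \cite{K99}. It applies the maximum principle in random space-time domains to bound exponential moments of $|u|_\infty^2$ and of its time integrals. Theorem~A is then obtained by compactness and the Yamada--Watanabe argument. Theorem~B comes from recurrence to small neighbourhoods of zero, stability in those neighbourhoods, and an abstract theorem of \cite{KS}.

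We need none of these steps. Instead we study the system
\begin{equation}\label{pair}
\begin{split}
\dot u-\nu\Delta u+F(u)+\la\Pi(u-v)&=\eta,\\
\dot v-\nu\Delta v+F(v)+\la\Pi(v-u)&=\eta,
\end{split}
\end{equation}
where $\la>0$ and $\Pi$ is a finite-rank approximation of the identity. If $\Pi$ were the identity, the feedback would decrease $|u|^2+|v|^2$ at every point $x$. The error made by using $\Pi$ is absorbed by the viscosity. Hence the pair satisfies an $L^p$-estimate \emph{with constants independent of $\la$} (Section~\ref{S:2}). On the diagonal $u=v$ this gives Theorem~A (Section~\ref{S:3}). Off the diagonal it lets us choose $\la$ so large that $u-v\to0$ with probability at least $1/2$, with no smallness of the initial data. Girsanov's theorem then shows that the Markov semigroup eventually reduces the oscillation of a continuous function by a fixed factor, and a truncation gives Theorem~B (Section~\ref{S:4}). Only textbook facts on the heat semigroup, Sobolev spaces and stochastic calculus are used.

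Condition \eqref{F} holds for $F(u)=(i+a)g_r(|u|^2)u$, where $g_r$ is a smooth real function equal to $t^r$ for $t\ge1$, and $r\ge0$ is arbitrary. In \cite[Section~5]{KN} mixing is obtained for $r\le1$, and the case $r>1$ is stated as unknown. Theorem~B covers it. We know of no earlier treatment of that case, and of no second proof in the cubic case; the later paper \cite{HK} quotes the result from \cite{KN}. Like \cite{KN}, we prove no rate of mixing.

Several of our ingredients are well known. Combining a Foias--Prodi estimate \cite{FP} with Girsanov's theorem is a standard method, also used in \cite{KN}; see \cite{EMS,Hai,Oda,KS}. Its simplest forms known to us are those of Glatt-Holtz, Mattingly and Richards \cite{GMR}, for uniqueness, and of Kulik and Scheutzow \cite{KuS}, for convergence. These works provide general criteria and leave the a priori bounds, for the equation and for its controlled copy, to each application. Our Proposition~\ref{P:mix} is a version of Doeblin's oscillation argument. Its closest relative is in \cite{KuS}, where the Feller property already serves to repeat a coupling attempt. Uniformity over an absorbing set of measures makes the proof short in our setting.

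Symmetric feedback was studied for deterministic equations by Carlson, Farhat, Martinez and Victor \cite{CFMV}, under the name of mutual nudging. Estimates in $L^p$ are classical for CGL equations \cite{DGL}. In \cite{CCL} they are combined with asymptotic coupling, for a singular two-dimensional equation with a dissipative nonlinearity. What we add is the $\la$-independent $L^p$-estimate for \eqref{pair}, and the deduction of both theorems from it.

\bigskip
\textbf{Notation.} We write $|\cdot|_m$ for the norm of $L^m(K)$, and $\|\cdot\|$, $\langle\cdot,\cdot\rangle$ for the norm and the real scalar product of $L^2(K)$. We set $H^1=H^1_0(K)$. Functions take values in $\C$ or in the Euclidean space $\C^2$, and operators act componentwise. $P_N$ is the orthogonal projection onto the complex span of $\{\vp_s:|s|\le N\}$. By $C_b$ we denote the bounded continuous real functions on $\CK$, by $\PP$ the Borel probability measures on $\CK$, and $(f,\sigma)=\int f\,\dd\sigma$. A strong solution is an adapted process with trajectories as in Theorem~A which satisfies the time-integrated equation in $H^{-1}$. We fix
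$$
q=n+3,\qquad p=(k+1)q .
$$
Positive constants $c,C,C_0,C_1,\dots$ depend only on $n,\nu,B_*,L,k$. \emph{Dependence on $\la$ is always shown by a subscript.}

\section{A coupled pair of CGL equations}\label{S:2}

\subsection{The linear equation and the feedback}

The Dirichlet heat semigroup $S_t=e^{\nu t\Delta}$ is a strongly continuous semigroup of contractions in $\CK$ and in $L^m$, $2\le m<\infty$. For $t>0$ it maps $L^m$ into $C^1\cap\CK$, and
\begin{equation}\label{heat}
|S_tf|_{C^1}\le Ct^{-\frac12-\frac n{2m}}|f|_m,\qquad 2\le m\le\infty .
\end{equation}
Since $(\frac12+\frac n{2q})\frac q{q-1}<1$, H\"older's inequality gives
\begin{equation}\label{duh}
\Big|\int_0^tS_{t-\tau}f(\tau)\,\dd\tau\Big|_{C^1}^q\le C(T)\int_0^t|f(\tau)|_q^q\,\dd\tau,\qquad t\le T.
\end{equation}

The stochastic convolution is $z(t)=\sum b_sz_s(t)\vp_s$, where $z_s(t)=\int_0^te^{-\nu|s|^2(t-\tau)}\dd\beta_s$. Integration by parts shows that $\sup_{[0,T]}|z_s|\le2\sup_{[0,T]}|\beta_s|$. As $B_*<\infty$, the series converges a.s.\ in $C([0,T],\CK)$. The variable $z_s(t)$ is Gaussian with variance at most $C|s|^{-2}$, and $|\vp_s|_{C^1}\le C|s|$. So, by Minkowski's inequality,
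\begin{equation}\label{z}
\sup_{t\ge0}\E|z(t)|^q_{C^1}\le C.
\end{equation}
In particular, $z\in L^2_{loc}([0,\infty),H^1)$ a.s.

For a $\C^2$-valued function $U\in\CK\cap H^1$ put
$$
D_m(U)=\int_K|U|^{m-2}|\nabla U|^2\dd x .
$$

\begin{lemma}\label{L:Pi}
For $m\in\{2,p,2p\}$ we have $|U|_m^m\le CD_m(U)$. Moreover, for every $\la>0$ there are $\theta>0$ and $N\ge1$ such that the operator $\Pi=P_NS_\theta$ satisfies, for these $m$ and all $U$,
\begin{equation}\label{Pi}
2\la\,|U|_m^{m-1}|U-\Pi U|_m\le\frac\nu2D_m(U).
\end{equation}
\end{lemma}

\begin{proof}
The function $V=|U|^{m/2-1}U\in H^1$ satisfies $\|V\|^2=|U|_m^m$ and $\|\nabla V\|^2\le\frac{m^2}4D_m(U)$. So the first claim is Poincar\'e's inequality.

The map $V\mapsto U=|V|^{2/m-1}V$ is continuous from $L^2$ to $L^m$. By Rellich's theorem, the set $\{D_m\le1\}$ is therefore precompact in $L^m$. Hence $|U-S_\theta U|_m\to0$ uniformly on this set as $\theta\to0$. For fixed $\theta$, the operator $S_\theta-P_NS_\theta=S_{\theta/2}(I-P_N)S_{\theta/2}$ has norm at most $C(\theta)e^{-\nu\theta N^2/2}$ from $L^2$ to $L^\infty$. Taking $\theta$ small and then $N$ large, we get \eqref{Pi} when $D_m(U)=1$. Both sides of \eqref{Pi} are homogeneous of degree $m$, so it holds for all $U$.
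\end{proof}

From now on, $\Pi$ in \eqref{pair} is the operator which this lemma associates with $\la$.

\subsection{The a priori estimate}

Put $U=(u,v)$ and $JU=(u-v,v-u)$. Then \eqref{pair} reads
$$
\dot U-\nu\Delta U+G(U)=(\eta,\eta),\qquad G(U)=(F(u),F(v))+\la J\Pi U .
$$

\begin{proposition}\label{P:est}
For any $\la>0$ and any $\FF_0$-measurable $U_0\in\CK^2$, system \eqref{pair} has a unique strong solution $U(t)$, $t\ge0$, with $U(0)=U_0$. For $m\in\{p,2p\}$ there is a continuous local martingale $M_m$, starting at zero, such that
\begin{equation}\label{main}
\dd|U|_m^m\le(C-c|U|_m^m)\,\dd t+\dd M_m,\qquad \dd\langle M_m\rangle\le C(1+|U|_{2m}^{2m})\,\dd t .
\end{equation}
Furthermore,
\begin{align}
\E|U(t)|_m^m&\le e^{-ct}\,\E|U_0|_m^m+C(1-e^{-ct}),&&t\ge0,\label{mom}\\
\E|U(t)|_{C^1}^q&\le C_\la(1+\E|U_0|_p^p),&&t\ge1.\label{C1}
\end{align}
\end{proposition}

\begin{proof}
{\it Step 1} (local solution). The map $G:\CK^2\to\CK^2$ is Lipschitz on bounded sets. So for almost every $\omega$, Picard iteration gives a unique maximal continuous solution of
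\begin{equation}\label{mild}
U(t)=S_tU_0-\int_0^tS_{t-\tau}G(U(\tau))\,\dd\tau+(z(t),z(t)),\qquad t<T_* .
\end{equation}
It is adapted, and $|U|_\infty$ is unbounded if $T_*<\infty$. The difference $U-(z,z)$ solves the heat equation with a locally bounded right-hand side, so $U\in L^2_{loc}([0,T_*),H^1)$. For such trajectories, \eqref{mild} is equivalent to the integrated form of \eqref{pair}.
\smallskip

{\it Step 2} (proof of \eqref{main} for $t<T_*$). Let $\phi(U)=|U|^m$, $e_+=(1,1)$ and $e_-=(i,i)$. It\^o's formula says that $|U|_m^m=\int\phi(U)\,\dd x$ has the drift
\begin{equation}\label{ito}
\int_K\Big[-\nu\sum_j\phi''(U)(\p_jU,\p_jU)-\phi'(U)\cdot G(U)+\frac12\sum_{s,\pm}b_s^2\vp_s^2\,\phi''(U)(e_\pm,e_\pm)\Big]\dd x
\end{equation}
and the martingale part $\dd M_m=\sum_{s,\pm}b_s\langle\phi'(U),\vp_se_\pm\rangle\,\dd\beta_s^\pm$. To justify it, apply the finite-dimensional formula to $(S_\e U)(t,x)$, integrate in $x$, and integrate the viscous term by parts. Then let $\e\to0$, using that $S_\e U\to U$ in $C([0,T],\CK)\cap L^2([0,T],H^1)$ for $T<T_*$.

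We have $\phi'(U)=m|U|^{m-2}U$ and
$$
m|U|^{m-2}|\xi|^2\le\phi''(U)(\xi,\xi)\le m^2|U|^{m-2}|\xi|^2 .
$$
So the viscous term in \eqref{ito} is at most $-m\nu D_m(U)$. By \eqref{F} and the bound $\sum b_s^2\vp_s^2\le B_*^2$, the terms with $F$ and with $b_s$ contribute at most $C\int|U|^{m-2}\dd x$. For the feedback we use the pointwise relations
$$
U\cdot JU=|u-v|^2\ge0,\qquad |JU|\le2|U| .
$$
Together with H\"older's inequality and \eqref{Pi} they give
\begin{align*}
-m\la\int_K|U|^{m-2}U\cdot J\Pi U\,\dd x&\le m\la\int_K|U|^{m-2}U\cdot J(U-\Pi U)\,\dd x\\
&\le2m\la\,|U|_m^{m-1}|U-\Pi U|_m\le\frac{m\nu}2D_m(U).
\end{align*}
Thus the drift is at most $-\frac{m\nu}2D_m(U)+C\int|U|^{m-2}\dd x$. By the first claim of Lemma~\ref{L:Pi} and Young's inequality, this is at most $C-c|U|_m^m$. Also $\dd\langle M_m\rangle\le C(\int|U|^{m-1}\dd x)^2\dd t$, and \eqref{main} follows.
\smallskip

{\it Step 3} (global existence and moments). Since $U_0$ is independent of $\zeta$, we may assume it non-random. Stop \eqref{main} when $|U|_\infty$ reaches $R$, take the expectation and let $R\to\infty$. This gives $\E\int_0^{T\wedge T_*}|U|_p^p\,\dd t<\infty$ for every $T$. By \eqref{F} and the choice of $p$,
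\begin{equation}\label{G}
|G(U)|_q^q\le C_\la(1+|U|_p^p).
\end{equation}
Now \eqref{mild} and \eqref{duh} show that $|U|_\infty$ is a.s.\ bounded on $[0,T\wedge T_*)$. Hence $T_*=\infty$ a.s.

The same stopping, applied to $e^{ct}|U|_m^m$, and Fatou's lemma give \eqref{mom}. To get \eqref{C1}, write Duhamel's formula on $[t-1,t]$. Its stochastic term is distributed as $(z(1),z(1))$ and is bounded by \eqref{z}. The other two terms are bounded by \eqref{heat}, \eqref{duh}, \eqref{G} and \eqref{mom}.
\end{proof}

\section{The Markov process in $\CK$}\label{S:3}

\begin{proof}[Proof of Theorem A]
Apply Proposition~\ref{P:est} with $\la=1$ and $U_0=(u_0,u_0)$. System \eqref{pair} is symmetric, so $u=v$ by uniqueness, and $u$ solves \eqref{eq}. Conversely, any solution $u$ of \eqref{eq} gives the solution $(u,u)$ of \eqref{pair}. This proves existence and pathwise uniqueness.

By construction, $u(t)$ is a measurable function of $u_0$ and $\zeta|_{[0,t]}$. So uniqueness and the independence of the increments of $\zeta$ give the Markov property. Let $u'$ be the solution issued from $u_0'$, and let $\Lambda(\omega)$ be the Lipschitz constant of $F$ on the disc of radius $1+\sup_{[0,T]}|u|_\infty$. Duhamel's formula and Gronwall's lemma give $|u'(t)-u(t)|_\infty\le e^{\Lambda t}|u_0'-u_0|_\infty$ for $t\le T$, as long as the right-hand side is less than one. Thus $u(t)$ is a.s.\ continuous at each given $u_0$, and the Feller property follows by dominated convergence.
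\end{proof}

Let $\PPPP_t$ and $\PPPP_t^*$ be the Markov semigroups acting on $C_b$ and $\PP$. For $U=(u,u)$, estimate \eqref{mom} becomes
$$
\E|u(t)|_{2p}^{2p}\le e^{-ct}\,\E|u_0|_{2p}^{2p}+C_0(1-e^{-ct}).
$$
Therefore the set
$$
\MM=\Big\{\sigma\in\PP:\int|u|_{2p}^{2p}\,\sigma(\dd u)\le C_0+1\Big\}
$$
is invariant and absorbing: for every $R$ there is a time $t_R$ such that
\begin{equation}\label{abs}
\PPPP_t^*\MM\subset\MM\ \text{ for all }t\ge0,\qquad \PPPP_{t_R}^*\delta_u\in\MM\ \text{ if }|u|_{2p}\le R.
\end{equation}

\section{Ergodicity}\label{S:4}

\subsection{A criterion for mixing}

For $f\in C_b$ set
$$
f^+=\lim_{t\to\infty}\sup_{\sigma\in\MM}(\PPPP_tf,\sigma),\qquad f^-=\lim_{t\to\infty}\inf_{\sigma\in\MM}(\PPPP_tf,\sigma).
$$
Both limits are monotone, by \eqref{abs}. Clearly $(\PPPP_Tf)^\pm=f^\pm$ for every $T\ge0$.

\begin{proposition}\label{P:mix}
Suppose that there is $\delta\in(0,1)$ such that
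\begin{equation}\label{osc}
g^+-g^-\le(1-\delta)(\sup g-\inf g)\qquad\text{for all }g\in C_b.
\end{equation}
Then there is a unique stationary measure $\mu$, and $\PPPP_t^*\sigma\to\mu$ weakly for every $\sigma\in\PP$.
\end{proposition}

\begin{proof}
Take $f\in C_b$ and truncate $\PPPP_Tf$ at the levels $f^\pm$:
$$
f_T=\max\{f^-,\min\{\PPPP_Tf,f^+\}\}.
$$
By the Feller property, $f_T\in C_b$. If $|u|_{2p}\le R$ and $T\ge t_R$, then $\PPPP_Tf(u)=(\PPPP_{T-t_R}f,\sigma)$ for some $\sigma\in\MM$. So $\PPPP_Tf-f_T\to0$ as $T\to\infty$, uniformly on each set $\{|u|_{2p}\le R\}$. This difference is bounded by $2\sup|f|$, and Chebyshev's inequality yields
$$
\e_T:=\sup_{\sigma\in\MM}(|\PPPP_Tf-f_T|,\sigma)\to0 .
$$
Since $\MM$ is invariant, $(f_T)^\pm$ differs from $(\PPPP_Tf)^\pm=f^\pm$ by at most $\e_T$. Applying \eqref{osc} to $f_T$, we find
$$
f^+-f^-\le(1-\delta)(f^+-f^-)+2\e_T .
$$
Hence $f^+=f^-$. By \eqref{abs}, $\PPPP_tf(u)\to f^+$ for every $u\in\CK$.

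By \eqref{C1}, the measures $\PPPP_t^*\delta_0$, $t\ge1$, are tight in $\CK$. Any limit point $\mu$ as $t\to\infty$ satisfies $(f,\mu)=f^+$ for all $f\in C_b$. It is stationary because $(\PPPP_Tf)^+=f^+$. Dominated convergence gives $\PPPP_t^*\sigma\to\mu$ for every $\sigma\in\PP$, and this implies uniqueness.
\end{proof}

\subsection{Proof of Theorem B}

We have to check \eqref{osc}. First we choose the feedback.

\begin{lemma}\label{L:sync}
There are $\la>0$ and $A>0$, depending only on $n,\nu,B_*,L,k$, with the following property. If $(u,v)$ solves \eqref{pair} and the laws of $u(0)$ and $v(0)$ belong to $\MM$, then the event
$$
\Gamma=\{\|u(t)-v(t)\|^2\le Ae^{-t}\ \text{ for all }t\ge0\}
$$
has probability at least $1/2$.
\end{lemma}

\begin{proof}
{\it Step 1.} Let $\la>0$ be arbitrary for now. Put $w=u-v$ and $W=L(1+|u|+|v|)^k$. The noise cancels in the equation for $w$, so
\begin{equation}\label{w}
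\frac12\frac{\dd}{\dd t}\|w\|^2+\nu\|\nabla w\|^2+2\la\langle\Pi w,w\rangle\le\int_KW|w|^2\dd x .
\end{equation}
Inequality \eqref{Pi} with $m=2$, applied to $(w,0)$, gives
$$
2\la\langle\Pi w,w\rangle\ge2\la\|w\|^2-\frac\nu2\|\nabla w\|^2 .
$$
Since $q>n$, the Gagliardo--Nirenberg and Poincar\'e inequalities give $|w|^2_{2q/(q-1)}\le C\|w\|\,\|\nabla w\|$. Therefore
$$
\int_KW|w|^2\dd x\le C|W|_q\|w\|\,\|\nabla w\|\le\frac\nu2\|\nabla w\|^2+C|W|_q^2\|w\|^2 .
$$
Here $|W|_q^2\le1+|W|_q^q\le C(1+|U|_p^p)$. By Gronwall's lemma,
\begin{equation}\label{FP}
\|w(t)\|^2\le\|w(0)\|^2\exp\Big(-4\la t+C\int_0^t(1+|U|_p^p)\,\dd\tau\Big).
\end{equation}

{\it Step 2.} By \eqref{main},
$$
c\int_0^t|U|_p^p\,\dd\tau\le|U_0|_p^p+Ct+M_p(t).
$$
Let $Y(t)=\int_0^t(1+\tau)^{-1}\dd M_p$ and $Y^*=\sup_{t\ge0}|Y(t)|$. Then
$$
M_p(t)=(1+t)Y(t)-\int_0^tY\,\dd\tau\le2(1+t)Y^* .
$$
Since the initial laws lie in $\MM$, \eqref{mom} gives $\sup_t\E|U(t)|_{2p}^{2p}\le C$. So $\E\langle Y\rangle_\infty\le C$ by \eqref{main}, and $\E Y^*\le C$ by Doob's inequality. Consequently $|U_0|_p^p+Y^*\le C_1$ with probability at least $1/2$. On this event \eqref{FP} becomes
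$$
\|w(t)\|^2\le C_2\,e^{(C_3-4\la)t}\qquad\text{for all }t\ge0 .
$$
The constants do not depend on $\la$, so we may take $\la=(C_3+1)/4$ and $A=C_2$.
\end{proof}

Fix this $\la$. The number $N$ of Theorem~B is the one which Lemma~\ref{L:Pi} associates with it. Assume that $b:=\min_{|s|\le N}|b_s|>0$.

\begin{proof}[Proof of \eqref{osc}]
It suffices to show that $g^+-g^-\le1-\delta$ when $0\le g\le1$. Take $\sigma,\sigma'\in\MM$. Enlarging the probability space if necessary, solve \eqref{pair} with $\FF_0$-measurable initial data $u(0)$ and $v(0)$ of laws $\sigma$ and $\sigma'$.
\smallskip

{\it Step 1} (change of measure). Define $h=(h_s)_{|s|\le N}$ by $\la\Pi(u-v)=\sum b_sh_s\vp_s$, and put $Q=1+A\la^2b^{-2}$. On $\Gamma$ we have $\int_0^\infty|h|^2\dd\tau<Q$. Redefine $h$ to be zero after the first time at which $\int_0^t|h|^2\dd\tau=Q$. This does not change $h$ on $\Gamma$. Fix $t$ and let
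$$
\rho=\exp\Big(\sum_{|s|\le N}\int_0^th_s\cdot\dd\beta_s-\frac12\int_0^t|h|^2\dd\tau\Big).
$$
Then $\E(\rho\,|\,\FF_0)=1$ and $\E\rho^{-1}\le e^Q$.

Let $\tilde u$ be the solution of \eqref{eq} on $[0,t]$ issued from $u(0)$, with $\beta_s$ replaced by $\beta_s-\int_0^\cdot h_s\,\dd\tau$ for $|s|\le N$. By Girsanov's theorem, $\tilde u(t)$ has the law $\PPPP_t^*\sigma$ under the measure $\rho\,\pP$. On $\Gamma$ the functions $u$ and $\tilde u$ solve the same equation, so they coincide there. The Cauchy--Schwarz inequality gives
$$
\big(\E\,1_\Gamma\,g(u(t))\big)^2\le\E\rho^{-1}\cdot\E\big[\rho\,g(\tilde u(t))\big]\le e^Q(\PPPP_tg,\sigma).
$$
The same argument for $v$, with $-h$ and $1-g$ in place of $h$ and $g$, gives
$$
\big(\E\,1_\Gamma\,(1-g(v(t)))\big)^2\le e^Q\big(1-(\PPPP_tg,\sigma')\big).
$$
Adding these inequalities and using $x^2+y^2\ge\frac12(x+y)^2$, we obtain
\begin{equation}\label{sum}
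(\PPPP_tg,\sigma')-(\PPPP_tg,\sigma)\le1-\frac{e^{-Q}}2\Big(\pP(\Gamma)+\E\,1_\Gamma\big[g(u(t))-g(v(t))\big]\Big)^2 .
\end{equation}

{\it Step 2} (the limit $t\to\infty$). Let $X_R$ be the closure in $\CK$ of the set $\{|u|_{C^1}\le R\}$. It is compact, so the uniform and the $L^2$ topologies agree on it. Hence $g$ is uniformly continuous on $X_R$ for the $L^2$-norm. By \eqref{C1}, for $t\ge1$ both $u(t)$ and $v(t)$ lie in $X_R$ outside an event of probability at most $C_\la R^{-q}$. By the definition of $\Gamma$, the expectation in \eqref{sum} therefore tends to zero, uniformly in $\sigma,\sigma'\in\MM$. As $\pP(\Gamma)\ge1/2$, we get \eqref{osc} with $\delta=e^{-Q}/8$.
\end{proof}

Theorem B now follows from Proposition~\ref{P:mix}.

\subsection{Unbounded observables}

This subsection is not needed for Theorems A and B. It recovers the corollary drawn from them in \cite{KN}.

\begin{corollary}\label{C}
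Under the assumptions of Theorem~B there is $c_*=c_*(\nu,B_*)>0$ with the following property. If $f$ is continuous on $\CK$ and $|f(u)|\le C_fe^{c'|u|_\infty^2}$ with $c'<c_*$, then $\E f(u(t))\to(f,\mu)$ for every non-random $u_0\in\CK$.
\end{corollary}

\begin{proof}
By Theorem B and uniform integrability, it suffices to bound $\E e^{c_*|u(t)|_\infty^2}$ uniformly in $t\ge1$. We make the usual ground state substitution $y=u/\psi$, where $\psi=\cos(x_1/4)$. Then $\frac12\le\psi^2\le1$ and
$$
\psi\Delta u=\mathop{\rm div}(\psi^2\nabla y)-\tfrac1{16}\psi^2y .
$$
Apply It\^o's formula, justified as for \eqref{ito}, to $\Phi=\int\psi^2e^{\gamma|y|^2}\dd x$. The divergence term has a non-positive contribution, since $e^{\gamma|y|^2}$ is convex. So the drift is at most
$$
\gamma\int_Ke^{\gamma|y|^2}\Big(2L+2B_*^2+\big(2\gamma B_*^2-\tfrac\nu{16}\big)|y|^2\Big)\dd x .
$$
Fix $\gamma>0$ with $64\gamma B_*^2\le\nu$. Then the drift is at most $C-\Phi$, and hence $\sup_t\E\int e^{\gamma|u(t)|^2}\dd x<\infty$.

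Near a maximum point of $|u|$ we have $|u|\ge|u|_\infty-1$ on a set of measure at least $c(1+|u|_{C^1})^{-n}$. Therefore
$$
e^{\gamma|u|_\infty^2/2}\le C(1+|u|_{C^1})^n\int_Ke^{\gamma|u|^2}\dd x .
$$
Take square roots and use the Cauchy--Schwarz inequality and \eqref{C1}. This gives the required bound with $c_*=\gamma/4$.
\end{proof}

\section{Some extensions}\label{S:5}

\noindent
1) {\it Smooth domains.} Let $K$ be the closure of a smooth bounded domain in $\R^n$. Let $\{\vp_j\}$ be a real orthonormal Dirichlet eigenbasis, $-\Delta\vp_j=\alpha_j\vp_j$, and assume that $B_*:=\sum|b_j|\,|\vp_j|_\infty<\infty$. Estimate \eqref{heat} still holds, by the Gaussian bounds for the Green function and its gradient \cite[Chapter~IV]{LSU}. With $m=\infty$ and $t=1/\alpha_j$ it gives $|\vp_j|_{C^1}\le C\alpha_j^{1/2}|\vp_j|_\infty$, which is what \eqref{z} requires. The bound $\sum b_j^2\vp_j^2\le B_*^2$ also holds. Nothing else in the proofs of Theorems~A and~B used the cube. So both theorems remain true, with $|s|$ replaced by $\alpha_j^{1/2}$ and with constants depending on the domain. For Corollary~\ref{C}, take $\psi=\cos\kappa x_1$ with a small $\kappa>0$ and decrease $\gamma$ accordingly.
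\smallskip

\noindent
2) {\it Dependence on $a$.} The choice of $\la$ and $N$ rests on \eqref{main} and \eqref{w}. These use only the one-sided bounds $F(u)\cdot u\ge-L$ and $(F(u)-F(v))\cdot(u-v)\ge-W|u-v|^2$. The map $u\mapsto|u|^2u$ is monotone, so for \eqref{cgl} both bounds hold with $L=1$ and $k=2$, whatever $a\ge0$ is. Thus for \eqref{cgl} the number $N$ depends only on $n$, $\nu$ and $B_*$.

\end{document}
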